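\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{pf}{\par\noindent{\it Proof:}\ }{\ \rule{1mm}{3mm}\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Binary Constrained Flows of ${\cal N}$-wave Interaction Equations\\ with Arbitrary Constant Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The binary constrained flows of the ${\cal N}$-wave interaction equations are governed by a Lax operator $C+X(\la-A)^{-1}Y$. Ma and Zhou proved their Liouville integrability for diagonal $C$ and $A$ with distinct entries, and asked which general matrices $C$ give functionally independent integrals. Here all conditions on both matrices are removed. The exact number of independent spectral integrals is computed from the invariant factors of $C$ and $A$, which answers the question. Every complex level set of these integrals is shown to be nonempty and of the expected dimension. Whenever the spectral integrals are too few, explicit polynomials are supplied which complete them to a Liouville integrable system. As a by-product, the free generators of every Mishchenko--Fomenko algebra of $\mathfrak{gl}_m$, with regular or singular shift, are shown to form a regular sequence.
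\end{abstract}

\noindent Running title: Constrained Flows with Arbitrary Constant Matrices

\section{Introduction}

Nonlinearization of Lax pairs \cite{Cao} and its binary version \cite{MS} tie the potentials of a soliton equation to finitely many eigenfunctions and adjoint eigenfunctions. The spectral problems then become finite-dimensional Hamiltonian systems, called constrained flows, and one wants to prove that these are Liouville integrable. A Lax operator readily provides integrals in involution. The difficulty lies in showing that enough of them are functionally independent. For the ${\cal N}$-wave interaction equations in $1+1$ and $2+1$ dimensions, Ma and Zhou \cite{MZ} did this for matrices of any order, by means of the operator
\begin{equation}\label{MZop}
L(\la)=C+\sum_{s=1}^N\frac{\mu_s}{\la-\la_s}\,\phi^{(s)}\psi^{(s)T}.
\end{equation}

Their proof, however, rests on two Vandermonde determinants. It needs $C$ to be diagonal with distinct entries and the $\la_s$ to be distinct. In \cite[Section 6]{MZ} they left open which conditions on a general $C$ ensure independence. Behind this question lie two others: how many integrals survive when independence fails, and whether the flows remain integrable. In this paper we answer all three, allowing in addition repeated eigenvalues $\la_s$ and Jordan chains of eigenfunctions.

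Let us fix the notation. Let $\K$ be $\R$ or $\C$, and let $C$ and $A$ be \emph{arbitrary} square matrices over $\K$ of orders $m$ and $N$. The phase space $\K^{2mN}$ consists of the pairs of an $m\times N$ matrix $X$ and an $N\times m$ matrix $Y$, with the symplectic structure $\omega^2=\tr(dX\wedge dY)$. The flow of a Hamiltonian $H$ is determined by
\begin{equation}\label{ham}
dH=\tr(dX\,\dot Y)-\tr(\dot X\,dY).
\end{equation}
We define the Lax operator and the \emph{spectral integrals} $F_{kl}$ by
\begin{gather}
L(\la)=C+X(\la-A)^{-1}Y,\label{L}\\
\det(\nu-L(\la))=\det(\nu-C)+\sum_{k=1}^m\sum_{l\ge1}(-1)^kF_{kl}\,\nu^{m-k}\la^{-l}.\label{F}
\end{gather}
If $A=\diag(\la_1,\dots,\la_N)$, $X_{is}=\phi_{is}$ and $Y_{si}=\mu_s\psi_{is}$, these are the operator (\ref{MZop}) and the functions $F_{kl}$ of \cite{MZ}.

Let $f_1,f_2,\dots$ be the monic invariant factors of $C$, ordered so that $f_{i+1}$ divides $f_i$ and continued by $1$'s. Let $h_1,h_2,\dots$ be those of $A$. Put
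\[
d_i=\deg f_i,\quad e_i=\deg h_i,\quad D_j=d_1+\dots+d_j,\quad E_j=e_1+\dots+e_j,
\]
\begin{gather}
\Pi=\{(k,l):\ 1\le k\le m,\ 1\le l\le N,\ k\le D_l,\ l\le E_k\},\label{Pi}\\
\kappa=\sum_{i\ge1}\min(i-1,N)\,d_i+\sum_{i\ge1}\min(i-1,m)\,e_i.\label{kappa}
\end{gather}
Thus $\kappa=0$ exactly when $C$ and $A$ are \emph{nonderogatory}, that is, have one Jordan block for each eigenvalue. We shall prove the following for all $C$ and $A$.
\begin{enumerate}
\item[(i)] The $mN-\kappa$ functions $F_{kl}$, $(k,l)\in\Pi$, are functionally independent, and the other $F_{kl}$ are constant linear combinations of them. Over $\C$ they take every prescribed set of values, and every level set has pure dimension $mN+\kappa$ (Theorems \ref{thm:rel} and \ref{thm:level}).
\item[(ii)] Together with $\kappa$ explicit polynomials, they form an involutive system of $mN$ functionally independent functions (Theorem \ref{thm:complete}).
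\item[(iii)] All constrained flows are Liouville integrable, and their generic trajectories lie on isotropic invariant manifolds of dimension $mN-\kappa$ (Theorem \ref{thm:int}).
\end{enumerate}
The independence and integrability theorems of \cite{MZ} belong to the case $\kappa=0$. Even there, (i) says more, because it covers the singular level sets.

Let us compare this with other earlier work. Operators of the form (\ref{L}) were studied by Adams, Harnad, Hurtubise and Previato \cite{AHP,AHH1,AHH3}, who proved complete integrability on generic coadjoint orbits by means of spectral curves. The general theorems of \cite{AHH3} take $C$ to be zero or to have simple spectrum, and impose genericity conditions on the curve; that paper also indicates how such conditions can be relaxed. The symmetry between $C$ and $A$ is the duality of \cite{AHH2}, which Vicedo and Young \cite{VY} developed for Jordan blocks. Related flatness and surjectivity results for Hitchin maps on moduli spaces of meromorphic Higgs bundles appear in \cite{LL}.

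The closest results known to us concern the special case $N=m$, $A=0$, where the $F_{kl}$ generate the Mishchenko--Fomenko algebra \cite{MF} of $\mathfrak{gl}_m$ with shift $C$. In that case the count in (i) is due to Futorny and Molev \cite{FM}, who used Bolsinov's completeness criterion and Yakimova's theorem on the index of centralizers. The statement on level sets in that case is due to Ovsienko \cite{Ov} when $C$ has simple spectrum, and to Moreau \cite{Mo} when $C$ is nonderogatory (her theorem covers regular shifts in all reductive Lie algebras). We do not use these results. Our argument requires nothing of $C$, of $A$, or of the spectral curve, which may be reducible or nonreduced.

The remaining sections run as follows. Section 2 sets up the constrained flows. Section 3 treats the spectral integrals and their level sets, and Section 4 constructs the supplementary polynomials. Section 5 deduces Liouville integrability and involutive solutions, and Section 6 contains some remarks. Three auxiliary propositions are proved in the appendices.

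\section{Binary constrained flows in $1+1$ and $2+1$ dimensions}

\subsection{Hamiltonian structures and Lax representations}

For a polynomial $\alpha$ over $\K$, expand
\begin{equation}\label{U}
\alpha(L(\la))=\sum_{j\ge0}U^\alpha_j\la^{-j},\qquad U_0^\alpha=\alpha(C).
\end{equation}
Since $L(\la)=C+XY\la^{-1}+XAY\la^{-2}+\cdots$ commutes with (\ref{U}), we have
\begin{equation}\label{constraint}
[C,U_1^\alpha]=[U_0^\alpha,XY].
\end{equation}
This is the binary Bargmann constraint of \cite{MZ} in matrix form. The corresponding constrained flow is
\begin{equation}\label{flow}
X_{t_\alpha}=U_0^\alpha XA+U_1^\alpha X,\qquad Y_{t_\alpha}=-AYU_0^\alpha-YU_1^\alpha .
\end{equation}
For diagonal $A$, it consists of $N$ copies of the spectral problem with matrix $\la U_0^\alpha+U_1^\alpha$ and of its adjoint. A Jordan block of $A$ gives a chain of generalized eigenfunctions. Let $\hat\alpha$ be a primitive of $\alpha$, and let $H_\alpha$ be the coefficient of $\la^{-2}$ in $-\tr\hat\alpha(L(\la))$. By Newton's identities, $H_\alpha$ is a polynomial in the $F_{kl}$.

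\begin{theorem}\label{thm:lax}
The flow (\ref{flow}) is Hamiltonian with the Hamiltonian $H_\alpha$, and along it
\begin{equation}\label{lax}
L(\la)_{t_\alpha}=[\la U_0^\alpha+U_1^\alpha,L(\la)].
\end{equation}
\end{theorem}

\begin{pf}
From $d\tr\hat\alpha(L)=\tr(\alpha(L)dL)$ we get $dH_\alpha=-\tr\bigl(U_0^\alpha\,d(XAY)+U_1^\alpha\,d(XY)\bigr)$, and (\ref{ham}) gives (\ref{flow}). Using $A(\la-A)^{-1}=\la(\la-A)^{-1}-I_N$, we then find
\[
L(\la)_{t_\alpha}=[\la U_0^\alpha+U_1^\alpha,L(\la)-C]-[U_0^\alpha,XY].
\]
By (\ref{constraint}) and $[U_0^\alpha,C]=0$, this is (\ref{lax}).
\end{pf}

\subsection{The $1+1$ dimensional case}

Take $C=\diag(c_1I_{m_1},\dots,c_nI_{m_n})$ with distinct $c_i$, and split $X$ into block rows $X_i$ and $Y$ into block columns $Y_j$ accordingly. Checking on monomials $\alpha$, one finds the blocks
\begin{equation}\label{blocks}
(U_1^\alpha)_{ij}=\frac{\alpha(c_i)-\alpha(c_j)}{c_i-c_j}X_iY_j\quad(i\ne j),\qquad (U_1^\alpha)_{ii}=\alpha'(c_i)X_iY_i .
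\end{equation}
For distinct constants $\alpha_i$ and any constants $\beta_i$, the ${\cal N}$-wave interaction equations for $m_i\times m_j$ matrices $u_{ij}$ are
\begin{equation}\label{nw1}
u_{ij,t}=\frac{\beta_i-\beta_j}{\alpha_i-\alpha_j}u_{ij,x}+\sum_{k\ne i,j}\Bigl(\frac{\beta_i-\beta_k}{\alpha_i-\alpha_k}-\frac{\beta_k-\beta_j}{\alpha_k-\alpha_j}\Bigr)u_{ik}u_{kj},\quad i\ne j.
\end{equation}
Choose polynomials with $\alpha(c_i)=\alpha_i$, $\beta(c_i)=\beta_i$ and $\alpha'(c_i)=\beta'(c_i)=0$. The constrained flows of (\ref{nw1}) are the flows (\ref{flow}) with $x=t_\alpha$ and $t=t_\beta$, and the potentials are
\begin{equation}\label{pot1}
u_{ij}=\frac{\alpha_i-\alpha_j}{c_i-c_j}X_iY_j .
\end{equation}

\subsection{The $2+1$ dimensional case}

Let $J=\diag(J_1,\dots,J_n)$ and $K=\diag(K_1,\dots,K_n)$ be constant. The equations for the off-diagonal matrices $P=(p_{ij})$ and $Q=(q_{ij})$ are
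\begin{equation}\label{nw2}
[J,Q]=[K,P],\qquad P_t-Q_y+[P,Q]+JQ_x-KP_x=0.
\end{equation}
Take any $r\ge1$ and $C=\diag(c_1,\dots,c_n,c_{n+1}I_r)$ with distinct $c_i$. Choose polynomials $\alpha,\beta,\gamma$ whose derivatives vanish at $c_1,\dots,c_{n+1}$ and whose values there are $(1,\dots,1,0)$, $(J_1,\dots,J_n,0)$ and $(K_1,\dots,K_n,0)$, respectively. By (\ref{blocks}),
\begin{equation}\label{U21}
U_1^\alpha=\begin{pmatrix}0&\Phi\\ \Psi&0\end{pmatrix},\quad
U_1^\beta=\begin{pmatrix}P&J\Phi\\ \Psi J&0\end{pmatrix},\quad
U_1^\gamma=\begin{pmatrix}Q&K\Phi\\ \Psi K&0\end{pmatrix},
\end{equation}
where $\Phi$ has the rows $X_iY_{n+1}/(c_i-c_{n+1})$, $\Psi$ has the columns $X_{n+1}Y_i/(c_i-c_{n+1})$, and
\begin{equation}\label{pot2}
p_{ij}=\frac{J_i-J_j}{c_i-c_j}X_iY_j,\qquad q_{ij}=\frac{K_i-K_j}{c_i-c_j}X_iY_j,\qquad 1\le i\ne j\le n.
\end{equation}
The constrained flows of (\ref{nw2}) are the flows (\ref{flow}) with $x=t_\alpha$, $y=t_\beta$ and $t=t_\gamma$.

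The flows of \cite{MZ} are those with all $m_i=1$, or with $r=1$, and with $A$ diagonal with distinct entries. In the next two sections $C$ and $A$ are again arbitrary.

\section{The spectral integrals and their level sets}

\subsection{Involutivity and linear relations}

Put $R_\la=(\la-A)^{-1}$. By (\ref{ham}), the Hamiltonian $\tr L(\mu)^{k+1}/(k+1)$ generates $\dot X=-L(\mu)^kXR_\mu$, $\dot Y=R_\mu YL(\mu)^k$. The resolvent identity gives the familiar equation
\[
\dot L(\la)=-[L(\mu)^k,XR_\mu R_\la Y]=\frac{[L(\mu)^k,L(\la)]}{\la-\mu}.
\]
Hence all traces of powers of $L(\la)$ and $L(\mu)$ are in involution. By Newton's identities, so are the $F_{kl}$.

To find the relations among the $F_{kl}$, we use a two-sided form of the divisibility arguments in \cite{AHH3,FM}. Write $\Lambda^jB$ for the matrix of minors of order $j$ of a matrix $B$. By the Cauchy--Binet formula,
\begin{equation}\label{CB}
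\frac{\det(\nu-L(\la))}{\det(\nu-C)}=1+\sum_{j=1}^{\min(m,N)}(-1)^j\tr\bigl(\Lambda^j(\nu-C)^{-1}\,\Lambda^jX\,\Lambda^j(\la-A)^{-1}\,\Lambda^jY\bigr).
\end{equation}
For $1\le k\le m$ and $1\le l\le N$, define
\[
\varphi_k(\nu)=\frac{\nu^{D_i-k}}{f_1\cdots f_i}\ \ (D_{i-1}<k\le D_i),\qquad
\tilde\varphi_l(\la)=\frac{\la^{E_i-l}}{h_1\cdots h_i}\ \ (E_{i-1}<l\le E_i).
\]
Their leading terms at infinity are $\nu^{-k}$ and $\la^{-l}$. The entries of $\Lambda^j(\nu-C)^{-1}$ are $O(\nu^{-j})$. By the Smith normal form of $\nu-C$, they become polynomials when multiplied by $f_1\cdots f_j$. The rational functions with these two properties form a space of dimension $D_j-j+1$, with the basis $\varphi_j,\dots,\varphi_{D_j}$. The same holds for $A$. Moreover, $j\le k\le D_j$ and $j\le l\le E_j$ imply $(k,l)\in\Pi$. Therefore (\ref{CB}) takes the form
\begin{equation}\label{G}
\det(\nu-L(\la))=\det(\nu-C)\Bigl(1+\sum_{(k,l)\in\Pi}G_{kl}\,\varphi_k(\nu)\tilde\varphi_l(\la)\Bigr),
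\end{equation}
where the $G_{kl}$ are polynomials in $X$ and $Y$.

\begin{theorem}\label{thm:rel}
The functions $F_{kl}$, $1\le k\le m$, $l\ge1$, are in involution. Each of them is a constant linear combination of those with $(k,l)\in\Pi$, and $|\Pi|=mN-\kappa$.
\end{theorem}

\begin{pf}
Involutivity was shown above. Comparing (\ref{G}) with (\ref{F}), we see that $(-1)^kF_{kl}$ is a constant linear combination of the $G_{k'l'}$ with $(k',l')\in\Pi$, $k'\le k$ and $l'\le l$. If $(k,l)\in\Pi$, then $G_{kl}$ occurs with coefficient $1$. So the $F_{kl}$ and $G_{kl}$ indexed by $\Pi$ are related by an invertible triangular transformation, which proves the second claim.

In the rectangle $1\le k\le m$, $1\le l\le N$, the number of pairs with $k>D_l$ is $\sum_{l=1}^N(m-D_l)=\sum_i\min(i-1,N)d_i$. These pairs satisfy $k>l$, because $D_l\ge\min(l,m)$. Likewise there are $\sum_i\min(i-1,m)e_i$ pairs with $l>E_k$, and they satisfy $l>k$. The two sets are disjoint, so $|\Pi|=mN-\kappa$.
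\end{pf}

\subsection{An isotropy property of the level sets}

In the rest of this section we work over $\C$, and consider the map
\[
F=(F_{kl})_{(k,l)\in\Pi}:\ \C^{2mN}\longrightarrow\C^{mN-\kappa}.
\]
We shall bound the dimension of its level sets, and obtain functional independence as a consequence. Let us introduce the pencil
\begin{equation}\label{M}
M(z)=\begin{pmatrix}C+zI_m&X\\ Y&A\end{pmatrix},\qquad
\det(\la-M(z))=\det(\la-A)\det(\la-z-L(\la)).
\end{equation}
By Theorem \ref{thm:rel}, this determinant is one fixed polynomial in $(\la,z)$ on each level set of $F$. Recall that every conjugacy class of matrices carries the Kirillov--Kostant symplectic form
\begin{equation}\label{KK}
\sigma([\xi,M],[\xi',M])=-\tr(M[\xi,\xi']).
\end{equation}
The use of invariant flags in the next proof is modelled on the proofs that the global nilpotent cone is isotropic \cite{La,Gi}.

\begin{lemma}\label{lem:iso}
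Every irreducible component of a level set of $F$ has a smooth dense Zariski open subset $S$ which $(X,Y)\mapsto M(0)$ embeds in one conjugacy class as a $\sigma$-isotropic submanifold.
\end{lemma}

\begin{pf}
Only finitely many conjugacy classes have a given characteristic polynomial. Hence there is a smooth dense Zariski open subset $S$ on which $M(0)$ stays in one class. We may assume $\dim S>0$.

\emph{Step 1: a family of flags.} Let $\Gamma$ be the smooth projective curve whose function field is the splitting field of $\det(\la-M(z))$ over $\C(z)$. The roots $\chi_1,\dots,\chi_{m+N}$ are meromorphic functions on $\Gamma$. Fix a point $p_\infty\in\Gamma$ over $z=\infty$. As $M(z)/z\to\diag(I_m,0)$, we can number the roots so that $\chi_i/z$ has at $p_\infty$ the value $1$ for $i\le m$, and $0$ for $i>m$.

Over the field of rational functions on $S\times\Gamma$, the matrix $M(z)$ can be made upper triangular with diagonal $\chi_1,\dots,\chi_{m+N}$. This gives a rational map from $S\times\Gamma$ to the variety of complete flags. The source is smooth and the target is projective, so the map is regular off a closed set of codimension at least two. That set projects into a proper closed subset of $S$, which we delete. We now have a holomorphic family of flags on all of $S\times\Gamma$. By continuity, the flags are invariant under $M(z)$ for finite $z$, and under $M(z)/z$ near $p_\infty$, with the eigenvalues in the chosen order.

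\emph{Step 2: an entire function.} Let $g$ be a local holomorphic frame adapted to these flags. For $p\in\Gamma$ with $z=z(p)$ finite, consider the two-form
\[
\eta=d\tr\bigl(M(z)\,dg\,g^{-1}\bigr),
\]
where $d$ acts along $S$ only. It is holomorphic in $p$. By Proposition \ref{prop:orbit}, it does not depend on the triangularizing matrix $g$, and so it depends on $p$ only through $z$. Its value on a fixed pair of tangent vectors of $S$ is therefore an entire function of $z$, the branch values of $z:\Gamma\to\mathbb{P}^1$ being removable singularities.

\emph{Step 3: the limit at infinity.} At $p_\infty$ the $m$-dimensional member of the flag is $\C^m\oplus0$. Nearby it is the graph of a holomorphic $N\times m$ matrix $T$, which vanishes identically at $p=p_\infty$. Thus we may take
\[
g=\begin{pmatrix}I_m&0\\ T&I_N\end{pmatrix}\begin{pmatrix}g_1&0\\0&g_2\end{pmatrix},
\]
where $g_1$ and $g_2$ are holomorphic and invertible, also at $p_\infty$, and make $g_1^{-1}(C+XT)g_1$ and $g_2^{-1}(A-TX)g_2$ upper triangular. With $\theta_i=dg_i\,g_i^{-1}$, we compute
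\[
\tr\bigl(M(z)\,dg\,g^{-1}\bigr)=z\tr\theta_1+\tr(C\theta_1)+\tr(A\theta_2)+\tr\bigl(X(dT+T\theta_1-\theta_2T)\bigr).
\]
The first term is closed, since $\tr\theta_1=d\log\det g_1$. The other three are holomorphic at $p_\infty$, and the last of them vanishes identically there. At $p_\infty$, the matrices $g_1$ and $g_2$ triangularize the \emph{constant} matrices $C$ and $A$. So the two middle terms are closed there, again by Proposition \ref{prop:orbit}.

It follows that $\eta\to0$ as $z\to\infty$, and Liouville's theorem gives $\eta\equiv0$. By Proposition \ref{prop:orbit}, the form $\eta$ at $z=0$ is the pull-back of $\sigma$ to $S$.
\end{pf}

\subsection{Dimension of the level sets and functional independence}

We write $\z(B)$ for the space of matrices commuting with $B$.

\begin{theorem}\label{thm:level}
For all complex matrices $C$ and $A$, the map $F:\C^{2mN}\to\C^{mN-\kappa}$ is flat and surjective, and every irreducible component of every level set has dimension $mN+\kappa$. The functions $F_{kl}$, $(k,l)\in\Pi$, are functionally independent on a dense open subset of $\C^{2mN}$, and also of $\R^{2mN}$ if $C$ and $A$ are real.
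\end{theorem}

\begin{pf}
Take $S$ as in Lemma \ref{lem:iso}, and let $M=M(0)$ at a point of $S$. The tangent space of the conjugacy class at $M$ is symplectic, of dimension $(m+N)^2-\dim\z(M)$. Consider its subspace
\[
{\cal H}=\{[\xi,M]:\ \xi\ \hbox{block diagonal with blocks of orders } m,N\}.
\]
A tangent vector $\dot M$ of $S$ has zero diagonal blocks, so $\sigma([\xi,M],\dot M)=-\tr(\xi\dot M)=0$ for block diagonal $\xi$. On ${\cal H}$ the form is $-\tr(\diag(C,A)[\xi,\xi'])$, whose rank is $m^2+N^2-\dim\z(C)-\dim\z(A)$. Hence ${\cal H}$ contains a symplectic subspace of that dimension. The tangent space of $S$ is an isotropic subspace of its symplectic complement, and so
\[
2\dim S\le 2mN+\dim\z(C)+\dim\z(A)-\dim\z(M).
\]
Let $n_1\ge n_2\ge\cdots$ be the degrees of the invariant factors of $M$. Frobenius' formula $\dim\z(C)=m+2\sum_i(i-1)d_i$ and its analogues for $A$ and $M$ give
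\begin{equation}\label{bound}
\dim S\le mN+\sum_{i\ge1}(i-1)(d_i+e_i-n_i).
\end{equation}
Suppose that $m\le N$. Then $i-1=\min(i-1,N)$ whenever $d_i\ne0$. By Proposition \ref{prop:inter} we have $n_i\ge e_{i+m}$, whence
\[
\sum_i(i-1)(e_i-n_i)\le\sum_i(i-1)(e_i-e_{i+m})=\sum_i\min(i-1,m)\,e_i .
\]
Thus $\dim S\le mN+\kappa$. If $m>N$, we use $n_i\ge d_{i+N}$ in (\ref{bound}) and reach the same bound. The opposite inequality holds because a level set is cut out by $mN-\kappa$ equations.

A polynomial map $\C^a\to\C^b$ whose nonempty fibres all have pure dimension $a-b$ is flat \cite[Theorem 23.1]{Mat}, and hence Zariski open. So $F$ is flat and dominant, and some maximal minor of its Jacobian matrix is a nonzero polynomial. Such a polynomial is nonzero on a dense open subset of $\C^{2mN}$, and also of $\R^{2mN}$. This proves the independence.

For surjectivity we deform to nilpotent matrices, in the spirit of \cite{Mo}. Let $C_\ve$ be the direct sum of the companion matrices of the polynomials $\ve^{d_i}f_i(\nu/\ve)$, and define $A_\ve$ in the same way. These matrices are polynomial in $\ve$. Their invariant factors have the degrees $d_i$ and $e_i$ for every $\ve$, including $\ve=0$. By what has been proved, the map
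\[
(\ve,X,Y)\mapsto\bigl(\ve,\ (F_{kl}(C_\ve,A_\ve;X,Y))_{(k,l)\in\Pi}\bigr)
\]
has all its nonempty fibres of pure dimension $mN+\kappa$. Its image is therefore open, and it contains the origin. Given numbers $a_{kl}$, the image thus contains $(\ve,(\ve^{k+l}a_{kl}))$ for some $\ve\ne0$.

Now $C_\ve$ and $A_\ve$ are similar to $\ve C$ and $\ve A$, and the $F_{kl}$ are unchanged by
\begin{equation}\label{sim}
(C,A,X,Y)\mapsto(g_1Cg_1^{-1},\,g_2Ag_2^{-1},\,g_1Xg_2^{-1},\,g_2Yg_1^{-1})
\end{equation}
for constant invertible $g_1,g_2$. Also $F_{kl}(\ve C,\ve A;\ve X,\ve Y)=\ve^{k+l}F_{kl}(C,A;X,Y)$, by (\ref{F}). Hence $F$ takes the value $(a_{kl})$.
\end{pf}

For $A$ with distinct eigenvalues we have $e_1=N$ and $e_2=0$. Theorems \ref{thm:rel} and \ref{thm:level} then answer the question of \cite{MZ}.

\begin{corollary}\label{cor:MZ}
Consider the operator (\ref{MZop}) with distinct $\la_s$, nonzero $\mu_s$ and any $C$. The functions $F_{is}$, $1\le i\le m$, $1\le s\le N$, are functionally independent if and only if the minimal polynomial of $C$ has degree $m$. In general their Jacobian matrix has generic rank $D_1+\dots+D_N$, and those with $i\le D_s$ form a maximal independent subset.
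\end{corollary}

Next take $N=m$ and $A=0$. Then $L(\la)=C+Z/\la$ with $Z=XY$, and $F_{kl}$ is a homogeneous polynomial of degree $l$ in $Z$. On the open set $\det Y\ne0$ we can use $(Z,Y)$ as coordinates. So the common zeros in $\mathfrak{gl}_m$ of the $F_{kl}$, $(k,l)\in\Pi$, have codimension $|\Pi|$. This removes, for $\mathfrak{gl}_m$, the regularity assumption on the shift in \cite{Ov,Mo}.

\begin{corollary}
For every $C\in\mathfrak{gl}_m(\C)$, the free generators $F_{kl}(Z)$, $1\le l\le k\le D_l$, of the Mishchenko--Fomenko algebra with shift $C$ form a regular sequence in $\C[\mathfrak{gl}_m]$.
\end{corollary}

\section{A complete involutive system of polynomial functions}

\subsection{Quadratic integrals}

When $\kappa>0$, the spectral integrals do not suffice for Liouville integrability. The missing functions come from symmetries. For $\xi\in\z(C)$ and $\tilde\xi\in\z(A)$, consider
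\begin{equation}\label{noether}
\tr(\xi XY),\qquad \tr(\tilde\xi\,YX).
\end{equation}
The first generates $\dot X=-\xi X$, $\dot Y=Y\xi$. Along this flow $YX$ is constant, $(XY)^{\displaystyle\cdot}=[XY,\xi]$ and $\dot L=[L,\xi]$. The second generates $\dot X=-X\tilde\xi$, $\dot Y=\tilde\xi Y$. Along it $XY$ and $L$ are constant, and $(YX)^{\displaystyle\cdot}=[\tilde\xi,YX]$. Consequently the functions (\ref{noether}) commute with all $F_{kl}$, and each function of the first kind commutes with each of the second kind.

\subsection{Supplementary polynomials}

Two functions (\ref{noether}) of the same kind need not commute. To extract commuting ones we use a chain of subalgebras, as in Thimm's method \cite{Th}. The transformation (\ref{sim}) preserves $\omega^2$, so we may assume that
\begin{equation}\label{V}
\K^m=V_1\oplus\dots\oplus V_\rho,\qquad V_a=\K[w]/(f_a(w)),
\end{equation}
with $C$ acting as multiplication by $w$. Here $\rho$ is the number of nonconstant $f_a$. Let $\pi_k$ be the projection onto $V_{k+1}\oplus\dots\oplus V_\rho$, and put $\z_k=\pi_k\z(C)\pi_k$. Then $\z(C)=\z_0\supset\z_1\supset\cdots$.

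For $k\ge1$ and $1\le j\le\min(N,\rho-k)$, define
\begin{equation}\label{I}
I_{kj}(\nu)=f_{k+1}(\nu)\cdots f_{k+j}(\nu)\,\tr\Lambda^j\bigl(\pi_k(\nu-C)^{-1}XY\bigr)\ \bmod f_{k+j}(\nu).
\end{equation}
The product on the right is a polynomial in $\nu$ (see Appendix C), and $I_{kj}$ is its remainder, which has $d_{k+j}$ coefficients. For nilpotent $C$, these are a form of the symmetric invariants of centralizers studied in \cite{PPY,BB}. The point to be proved here is their independence on matrices $XY$, whose rank is at most $N$. We define $\tilde I_{kj}$ in the same way, with $(A,YX,m)$ in place of $(C,XY,N)$.

The coefficients of all $I_{kj}$ and $\tilde I_{kj}$ will be called the \emph{supplementary polynomials}. An index $i$ can be written as $k+j$, with $k\ge1$ and $1\le j\le N$, in $\min(i-1,N)$ ways. So by (\ref{kappa}) there are exactly $\kappa$ supplementary polynomials. Proposition \ref{prop:I} shows that, for each $k$, the coefficients of $I_{k1},I_{k2},\dots$ have three properties:
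\begin{enumerate}
\item[(a)] they commute with $\tr(\xi XY)$ for all $\xi\in\z_k$;
\item[(b)] they are polynomials in the functions $\tr(\xi XY)$, $\xi\in\z_k$;
\item[(c)] on a dense open set, their differentials are linearly independent when restricted to the span of the Hamiltonian vectors of $\tr(\xi XY)$, $\xi\in\z_{k-1}$.
\end{enumerate}
By symmetry, the corresponding statements hold for the $\tilde I_{kj}$.

\begin{theorem}\label{thm:complete}
For all matrices $C$ and $A$ over $\K$, the functions $F_{kl}$, $(k,l)\in\Pi$, and the $\kappa$ supplementary polynomials are $mN$ polynomials in involution. They are functionally independent on a dense open subset of $\K^{2mN}$.
\end{theorem}

\begin{pf}
By (b), the supplementary polynomials commute with the $F_{kl}$, and the $I_{kj}$ commute with the $\tilde I_{k'j'}$. If $k'\le k$, then $\z_k\subset\z_{k'}$, so (a) for $k'$ and (b) for $k$ show that $I_{k'j'}$ commutes with $I_{kj}$. The same applies to the $\tilde I_{kj}$. With Theorem \ref{thm:rel}, this proves involutivity.

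Fix a point at which the $dF_{kl}$, $(k,l)\in\Pi$, are independent and (c) holds for all $k$, for both families. By Theorem \ref{thm:level}, such points form a dense open set. Let ${\cal T}$ be the span, at this point, of the Hamiltonian vectors of the functions (\ref{noether}). We claim that
\begin{equation}\label{claim}
\hbox{the differentials of the supplementary polynomials are independent on }{\cal T}.
\end{equation}
Suppose that a linear combination of them vanishes on ${\cal T}$, and let $k$ be the largest index for which a coefficient of some $I_{kj}$ occurs in it. Evaluate the combination on the Hamiltonian vectors of $\tr(\xi XY)$, $\xi\in\z_{k-1}$. These vectors annihilate all $\tilde I_{k'j}$ and, by (a), all $I_{k'j}$ with $k'<k$. What remains contradicts (c). So no $I_{kj}$ occurs, and in the same way no $\tilde I_{kj}$ occurs. This proves (\ref{claim}).

Since the $dF_{kl}$, $(k,l)\in\Pi$, are independent and vanish on ${\cal T}$, all $mN$ differentials are independent.
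\end{pf}

\section{Liouville integrability and involutive solutions}

\subsection{Integrability of the constrained flows}

\begin{theorem}\label{thm:int}
For all $C$, $A$ and $\alpha$, the constrained flow (\ref{flow}) is Liouville integrable, with the $mN$ polynomial integrals of Theorem \ref{thm:complete}. Moreover, on a dense open set the integrals $F_{kl}$ and (\ref{noether}) together have rank $mN+\kappa$. Their common level sets there are isotropic manifolds of dimension $mN-\kappa$, whose tangent spaces are spanned by the Hamiltonian vectors of the $F_{kl}$.
\end{theorem}

\begin{pf}
The Hamiltonian $H_\alpha$ is a polynomial in the $F_{kl}$. It therefore commutes with all the functions mentioned, and Theorems \ref{thm:lax} and \ref{thm:complete} give Liouville integrability.

Take a point as in the last proof. Let ${\cal Z}$ and ${\cal I}$ be the spans of the Hamiltonian vectors of the $F_{kl}$ and of the supplementary polynomials, and let $\perp$ refer to $\omega^2$. Then $\dim{\cal Z}=mN-\kappa$ and ${\cal Z}+{\cal T}\subset{\cal Z}^\perp$. By (b) and (\ref{claim}), ${\cal I}$ is an isotropic subspace of ${\cal T}$ of dimension $\kappa$, with ${\cal I}\cap{\cal T}^\perp=0$. It embeds as an isotropic subspace in the symplectic space ${\cal T}/({\cal T}\cap{\cal T}^\perp)$, whose dimension is thus at least $2\kappa$. As ${\cal Z}\subset{\cal T}^\perp$, we get
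\[
\dim({\cal Z}+{\cal T})\ge(mN-\kappa)+2\kappa=\dim{\cal Z}^\perp .
\]
So ${\cal Z}+{\cal T}={\cal Z}^\perp$ has dimension $mN+\kappa$, and the tangent space of the common level set is $({\cal Z}+{\cal T})^\perp={\cal Z}$.
\end{pf}

In particular, the flows are superintegrable whenever $\kappa>0$. For example, suppose that in the $1+1$ dimensional flows of \cite{MZ} the $\la_s$ coincide in groups of sizes $N_1,N_2,\dots$, each at most $n+1$. Then $\kappa=\sum_jN_j(N_j-1)/2$.

\subsection{Involutive solutions}

The Hamiltonians $H_\alpha$ commute with each other. So any initial point $(X_0,Y_0)$ determines a local common solution of any finite set of the flows (\ref{flow}).

\begin{theorem}
Let $A$ be any matrix. For all block sizes $m_i$, a common solution of the two constrained flows of Section 2.2 gives, through (\ref{pot1}), a solution of (\ref{nw1}). For all $r\ge1$, a common solution of the three constrained flows of Section 2.3 gives, through (\ref{pot2}), a solution of (\ref{nw2}).
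\end{theorem}

\begin{pf}
For any polynomials $\alpha$ and $\beta$, (\ref{lax}) implies $\alpha(L)_{t_\beta}=[\la U_0^\beta+U_1^\beta,\alpha(L)]$, and hence
\[
(U_1^\alpha)_{t_\beta}=[U_0^\beta,U_2^\alpha]+[U_1^\beta,U_1^\alpha].
\]
The coefficient of $\la^{-2}$ in $[\alpha(L),\beta(L)]=0$ reads $[U_0^\alpha,U_2^\beta]+[U_1^\alpha,U_1^\beta]+[U_2^\alpha,U_0^\beta]=0$. Combining this with the previous equation and its counterpart with $\alpha$ and $\beta$ interchanged, we obtain
\begin{equation}\label{zc}
(U_1^\alpha)_{t_\beta}-(U_1^\beta)_{t_\alpha}+[U_1^\alpha,U_1^\beta]=0.
\end{equation}
In the $1+1$ dimensional case, the $(i,j)$ block of (\ref{zc}) is (\ref{nw1}).

In the $2+1$ dimensional case, insert (\ref{U21}) into (\ref{zc}) for the pairs $(\alpha,\beta)$, $(\alpha,\gamma)$ and $(\beta,\gamma)$. The upper left blocks are
\[
P_x=[\Phi\Psi,J],\qquad Q_x=[\Phi\Psi,K],\qquad P_t-Q_y+[P,Q]+J\Phi\Psi K-K\Phi\Psi J=0.
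\]
The first two give $JQ_x-KP_x=J\Phi\Psi K-K\Phi\Psi J$, so the third is the second equation of (\ref{nw2}). The equation $[J,Q]=[K,P]$ is clear from (\ref{pot2}).
\end{pf}

By Theorem \ref{thm:int}, these solutions can be found by quadratures for a dense open set of initial points.

\section{Conclusions and remarks}

The constrained flows attached to $C+X(\la-A)^{-1}Y$ have been shown to be Liouville integrable for all constant matrices $C$ and $A$. The single number $\kappa$ measures the effect of degeneracy. It is the number of spectral integrals that are lost and the number of supplementary polynomials that replace them. It is also the amount by which every complex level set of the spectral integrals exceeds the dimension $mN$.

Theorem \ref{thm:level} solves an inverse problem as well. For given complex $C$ and $A$, a function of $(\nu,\la)$ equals $\det(\nu-L(\la))$ for some $X$ and $Y$ if and only if it has the form (\ref{G}), with arbitrary complex numbers $G_{kl}$.

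Over $\R$, surjectivity still holds when $\kappa=0$. Take $Y=yv$, where $y$ is a cyclic column vector of $A$ and $v$ is a cyclic row vector of $C$. Then the left side of (\ref{CB}) equals $1-v(\nu-C)^{-1}X(\la-A)^{-1}y$, so $X\mapsto(G_{kl})$ is an injective linear map between spaces of dimension $mN$. For $\kappa>0$ real surjectivity can fail. Let $m=N=2$, let $C=0$, and let $A$ be a nilpotent Jordan block. Then $F_{11}=F_{12}=0$ makes $YX$ triangular and traceless, which forces $F_{22}=\det(YX)\le0$.

Our statement about all level sets concerns the spectral integrals. For the completed system of Theorem \ref{thm:complete} with $\kappa>0$, we have proved independence on a dense open set, and we do not know whether its singular level sets always have dimension $mN$.

\appendix

\section{The orbit form in a triangularizing frame}

The following proposition is a variant of the known fact that an orbit meets a Borel subalgebra in an isotropic subvariety \cite[Section 3.3]{CG}.

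\begin{proposition}\label{prop:orbit}
Let $M$ and $g$ be holomorphic square matrix functions on a complex manifold. Suppose that $M$ has constant characteristic polynomial, $g$ is invertible, and $g^{-1}Mg$ is upper triangular. Then $\eta=d\tr(M\,dg\,g^{-1})$ equals the pull-back $M^*\sigma$ on every open set on which $M$ stays in one conjugacy class. In particular, $\eta$ does not depend on $g$, and $\eta=0$ if $M$ is constant.
\end{proposition}

\begin{pf}
If a manifold is partitioned into finitely many locally closed sets, then the union of their interiors is dense. Applied to conjugacy classes, this shows that the last sentence follows from the first assertion.

Suppose that $M$ stays in one class. Locally $M=g_0M_0g_0^{-1}$, with $g_0$ holomorphic and $M_0$ constant and upper triangular. The Maurer--Cartan equation and (\ref{KK}) give
\[
d\tr(M\,dg_0\,g_0^{-1})=d\tr(M_0\,g_0^{-1}dg_0)=M^*\sigma .
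\]
By the same density remark, it suffices to work on an open set where $g_0^{-1}g$ stays in one Bruhat cell. There $g=g_0b_1\varpi b_2$, where $\varpi$ is a constant permutation matrix, $b_1$ and $b_2$ are holomorphic and upper triangular, and $b_1$ is unipotent. Then
\[
\tr(M\,dg\,g^{-1})=\tr(M\,dg_0\,g_0^{-1})+\tr(M_0\,db_1\,b_1^{-1})+\tr(g^{-1}Mg\;b_2^{-1}db_2).
\]
The second term vanishes, since $db_1\,b_1^{-1}$ is strictly upper triangular. The third equals $\sum_i(g^{-1}Mg)_{ii}\,d\log(b_2)_{ii}$. It is closed, because the eigenvalues $(g^{-1}Mg)_{ii}$ are locally constant. Hence $\eta=M^*\sigma$.
\end{pf}

\section{Invariant factors of a bordered matrix}

We need a part of the interlacing theorem of de S\'a and Thompson \cite{Sa,Tho}, and include a short proof.

\begin{proposition}\label{prop:inter}
Let $q_1,q_2,\dots$ be the invariant factors of the matrix $M(0)$ in (\ref{M}), with $q_{i+1}\mid q_i$. Then $h_{i+m}\mid q_i$ and $f_{i+N}\mid q_i$ for all $i\ge1$.
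\end{proposition}

\begin{pf}
Regard a space with an operator as a $\C[\la]$-module ${\cal V}$. By the structure theorem, the $i$th invariant factor divides a polynomial $q$ if and only if $q{\cal V}$ can be generated by $i-1$ elements.

Let $W\subset\C^N$ be the $A$-submodule generated by the $m$ columns of $Y$. Then $\C^m\oplus W$ is invariant under $M(0)$, and the quotient module is $\C^N/W$ with the action of $A$. So $q_i(A)(\C^N/W)$ is generated by $i-1$ elements, and $q_i(A)\C^N$ lies in a module generated by $i-1+m$ elements. Since $\C[\la]$ is a principal ideal domain, $q_i(A)\C^N$ is itself generated by $i-1+m$ elements. Thus $h_{i+m}\mid q_i$. The second claim follows by interchanging the blocks.
\end{pf}

\section{Properties of the supplementary polynomials}

\begin{proposition}\label{prop:I}
The definition (\ref{I}) makes sense, and the properties (a), (b) and (c) of Section 4.2 hold.
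\end{proposition}

\begin{pf}
Write $Z=XY$. In (\ref{V}), let ${\bf 1}_a$ be the column vector $1\in V_a$, and let $\ell_a$ be the row vector which takes the coefficient of $w^{d_a-1}$ in the component $V_a$. Let $B_a(\nu)$ act on $V_a$ as multiplication by $(f_a(\nu)-f_a(w))/(\nu-w)$, and as zero on the other summands. Put $u_a=B_a{\bf 1}_a$ and $v_a=\ell_aB_a$. Then, with $f_a=f_a(\nu)$,
\begin{equation}\label{uv}
Cu_a=\nu u_a-f_a{\bf 1}_a,\qquad v_aC=\nu v_a-f_a\ell_a,\qquad \ell_au_b=v_a{\bf 1}_b=\delta_{ab}.
\end{equation}
Modulo $f_a$, both $B_a$ and $u_av_a$ send $C^i{\bf 1}_a$ to $\nu^iu_a$. So $B_a\equiv u_av_a\pmod{f_a}$, and
\[
\pi_k(\nu-C)^{-1}=\sum_{a>k}\frac{B_a}{f_a}=\sum_{a>k}\frac{u_av_a}{f_a}+{\cal P}(\nu),
\]
where ${\cal P}$ is a polynomial matrix.

Consider $\tr\Lambda^j\bigl((\sum_{a>k}x_au_av_a+{\cal P})Z\bigr)$ as a polynomial in auxiliary variables $x_a$. Its total degree is at most $j$. Its degree in each $x_a$ is at most one, since $u_av_a$ has rank one. For a set ${\cal J}$ of $j$ indices, the coefficient of $\prod_{a\in{\cal J}}x_a$ is $\det(v_aZu_b)_{a,b\in{\cal J}}$. Now put $x_a=1/f_a$. A product of $i$ factors $f_a$ with distinct indices $a>k$ divides $f_{k+1}\cdots f_{k+i}$. Hence the product in (\ref{I}) is a polynomial, the monomials of degree less than $j$ contribute multiples of $f_{k+j}$ to it, and
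\begin{equation}\label{Iformula}
I_{kj}\equiv\sum_{\substack{{\cal J}\subset\{k+1,\dots,\rho\}\\ |{\cal J}|=j}}\tau_{\cal J}\det(v_aZu_b)_{a,b\in{\cal J}}\pmod{f_{k+j}},\qquad
\tau_{\cal J}=\frac{f_{k+1}\cdots f_{k+j}}{\prod_{a\in{\cal J}}f_a}.
\end{equation}
If $c=\max{\cal J}$, then $\tau_{\cal J}$ is a multiple of $f_{k+j}/f_c$, and $f_c$ divides $f_a$ for all $a\in{\cal J}$. So (\ref{Iformula}) is unchanged when an entry $v_aZu_b$ is altered by multiples of $f_a$ and $f_b$.

(a) An element $\xi\in\z_k$ commutes with $\pi_k(\nu-C)^{-1}$. So the flow $\dot Z=[Z,\xi]$ conjugates $\pi_k(\nu-C)^{-1}Z$, and it preserves (\ref{I}).

(b) Suppose that $\tr(\xi Z')=0$ for all $\xi\in\z_k$. The annihilator of a centralizer is the image of the commutator map, so $\pi_kZ'\pi_k=[C,\zeta]$ for some $\zeta$. For $a,b>k$, (\ref{uv}) gives
\[
v_aZ'u_b=f_b\,v_a\zeta{\bf 1}_b-f_a\,\ell_a\zeta u_b .
\]
Hence $I_{kj}$, as a polynomial function of an arbitrary matrix $Z$, is invariant under $Z\mapsto Z+Z'$. This proves (b).

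(c) The required independence is the nonvanishing of a polynomial minor, so it is enough to verify it at one point. Let $j_0=\min(N,\rho-k)$, and let $a$ and $b$ run from $k+1$ to $k+j_0$. For small $\ve\ne0$, take
\[
Z=\sum_a{\bf 1}_a(\ve^a\ell_a+\ell_k).
\]
Its rank is at most $N$, so it has the form $XY$. Given polynomials $y_b$ with $\deg y_b<d_b$, let $\xi$ map each $V_b$ into $V_k$ by multiplication by $\ve^by_b(w)f_k(w)/f_b(w)$, and let it vanish on the other summands. Then $\xi\in\z_{k-1}$, $\pi_k\xi=0$ and $\ell_k\xi=\sum_b\ve^b\ell_b\,y_b(C)$. Therefore $\dot Z=[Z,\xi]$ satisfies $\pi_k\dot Z=\sum_{a,b}\ve^b{\bf 1}_a\ell_b\,y_b(C)$, and (\ref{uv}) gives
\[
v_aZu_b=\ve^a\delta_{ab},\qquad v_b\dot Zu_b\equiv\ve^by_b(\nu)\pmod{f_b}.
\]
For $c>k+j_0$ we have $v_cZ=v_c\dot Z=0$. At a diagonal matrix, the derivative of a determinant involves only the diagonal entries. So (\ref{Iformula}) yields
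\[
\dot I_{kj}\equiv\sum_{\substack{{\cal J}\subset\{k+1,\dots,k+j_0\}\\ |{\cal J}|=j}}\tau_{\cal J}\Bigl(\prod_{a\in{\cal J}}\ve^a\Bigr)\sum_{b\in{\cal J}}y_b\pmod{f_{k+j}}.
\]
The lowest power of $\ve$ comes only from ${\cal J}=\{k+1,\dots,k+j\}$, for which $\tau_{\cal J}=1$. After each $\dot I_{kj}$ is divided by that power, the linear map $(y_b)\mapsto(\dot I_{kj})$ tends, as $\ve\to0$, to
\[
(y_b)\mapsto\bigl(y_{k+1}+\dots+y_{k+j}\bmod f_{k+j}\bigr)_{1\le j\le j_0}.
\]
This map is block triangular with identity blocks on the diagonal. Hence $(y_b)\mapsto(\dot I_{kj})$ is bijective for small $\ve\ne0$, which proves (c).
\end{pf}

\end{document}
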